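# Baxter's $Q$-operators for the deformed $W$-algebra $W_{q,t}(\widehat{sl_N})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $2N$ Baxter operators for the deformed $W$-algebra as explicit integrals of screening currents. They commute with each other and with the elliptic nonlocal integrals of motion, and they satisfy elliptic $T$-$Q$ relations and bilinear relations. At three resonant values of the twist we prove elliptic versions of Kojima's determinant formulae, including the quantum Wronskian. The construction works for every coupling $r>1$. For $1<r<N$ we prove that the conformal limit exists and gives the $T$-$Q$ relations of the $W_N$ algebra.

**Key Words:** deformed $W$-algebra, $Q$-operator, functional relation, shuffle algebra, free field realization

## 1 Introduction

The $Q$-operator goes back to R. Baxter's solution of the eight-vertex model [1]. It was carried over to conformal field theory by V. Bazhanov, S. Lukyanov and A. Zamolodchikov for the Virasoro algebra [2], and by V. Bazhanov, A. Hibberd and S. Khoroshkin for $W_3$ [3]. T. Kojima [4] defined $2N$ operators for $W_N$ as $q$-oscillator traces, convergent for the coupling $1<r<N$, and conjectured their $T$-$Q$ relations and determinant formulae. Such relations are now theorems for quantum affine algebras: see E. Frenkel and D. Hernandez [5] and, for the determinant formulae in arbitrary rank, A. Razumov [6].

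The coefficients of the $T$-operators have an elliptic deformation, the nonlocal integrals of motion of $W_{q,t}(\widehat{sl_N})$. It was found by B. Feigin, T. Kojima, J. Shiraishi and H. Watanabe [7, 8], using the Feigin–Odesskii algebra [9]. It was identified with transfer matrices of quantum toroidal algebras by B. Feigin, M. Jimbo and E. Mukhin [10], and extended to other types by M. Jimbo and T. Kojima [11]. The construction of [6] does not cover this deformation.

Two related objects are known. The toroidal $\mathfrak{gl}_1$ algebra has a $Q$-operator whose eigenvalues are polynomials in the spectral parameter of the *local* integrals [12]. Difference equations of infinite order for affine quivers occur in the work of N. Nekrasov, V. Pestun and S. Shatashvili [13]. As far as we know, the $2N$ operators of [4] have not been deformed.

In this paper we deform them. We give free field formulae for $\mathbf Q_j(\lambda)$ and $\overline{\mathbf Q}_j(\lambda)$, $j=1,\dots,N$, and prove
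$$\sum_{m\in\mathbb Z}\mathbf T_m(\lambda t^m)\,\mathbf Q_j(\lambda t^m)=0,\qquad \sum_{m\in\mathbb Z}\mathbf T_m(\lambda)\,\overline{\mathbf Q}_j(\lambda t^{-m})=0 .$$
Here the $\mathbf T_m(\lambda)$ generate the elliptic nonlocal integrals. The formulae need no analytic continuation in $r$, and they include the unitary values $r=N+2,N+3,\dots$. We also prove bilinear relations, determinant formulae and the conformal limit.

Several ideas come from earlier work. Inverting a generating difference operator follows I. Krichever, O. Lipan, P. Wiegmann and A. Zabrodin [14]. Obtaining $Q$-operators as residues follows V. Kazakov, S. Leurent and Z. Tsuboi [15]. Domain wall partition functions and traces of lattice models were introduced into trigonometric shuffle algebras by A. Garbali, P. Zinn-Justin, A. Gunna and A. Neguț [16].

Section 2 fixes notation. Section 3 defines the operators. Section 4 states the functional relations and the conformal limit. The appendix contains the proofs.

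## 2 Basic definitions

Fix an integer $N\ge2$ and real numbers $0<q<1$, $r>1$, $0<s<N$. We call $s$ the twist. Set
$$g=\frac{r-1}{r},\quad t=q^{g},\quad \tau=\frac qt,\quad p=q^{s/r},\quad c=p^{1/N},\quad \bar c=\frac{\tau}{c},\quad \varpi=pt^N .$$
The numbers $t,\tau,c,\bar c$ lie in $(q,1)$. The parameter $x$ of [8] is given by $q=x^{2r}$.

Colours $a$ are read modulo $N$. Fix momenta $P_a\in\mathbb C$ with $\sum_aP_a=0$, and put $z_a=q^{P_a}$. We assume $z_a/z_b\notin q^{\mathbb Z}t^{\mathbb Z}$ for $a\ne b$.

### 2.1 Theta functions

Write $(x)_\infty=\prod_{k\ge0}(1-q^kx)$ and $\theta(x)=(x)_\infty(q/x)_\infty$, so that $\theta(qx)=\theta(1/x)=-x^{-1}\theta(x)$. Set
$$\varphi_\alpha(x)=\frac{\theta(\alpha x)}{\theta(\alpha)\theta(x)},\quad \rho(x)=\theta(t)\varphi_t(x),\quad \Theta(w)=\prod_a\theta(w/z_a),\quad \kappa_j=\prod_{a\ne j}\frac1{\theta(z_j/z_a)} .$$
Then $\varphi_\alpha(qx)=\alpha^{-1}\varphi_\alpha(x)$, $\varphi_{q\alpha}(x)=x^{-1}\varphi_\alpha(x)$ and $\varphi_{1/\alpha}(1/x)=-\varphi_\alpha(x)$.

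Let $\mathcal V(A)$ be the space of holomorphic functions on $\mathbb C^\times$ with $f(qw)=A(-w)^{-N}f(w)$. We use two classical facts.

**(F1)** The space $\mathcal V(A)$ has dimension $N$. Its elements are the multiples of products $\prod_{i=1}^N\theta(w/b_i)$ with $\prod b_i=A$. Hence evaluation at $N$ points, distinct modulo $q^{\mathbb Z}$, is an isomorphism onto $\mathbb C^N$ unless their product lies in $Aq^{\mathbb Z}$.

**(F2)** Let $f$ be meromorphic on $\mathbb C^\times$ with only simple poles, at $b_1,\dots,b_k$ modulo $q^{\mathbb Z}$. Put $[f]_b=\lim_{x\to b}\theta(x/b)f(x)$. If $f(qx)=f(x)$, then $\sum_i[f]_{b_i}=0$. If $f(qx)=\alpha^{-1}f(x)$ with $\alpha\notin q^{\mathbb Z}$, then $f(x)=\sum_i[f]_{b_i}\varphi_\alpha(x/b_i)$.

### 2.2 Screening currents

Let $\mathcal F=\mathbb C[B^a_{-m}:a\in\mathbb Z/N,\ m>0]$, graded by $\deg B^a_{-m}=m$. For $m,n>0$, let $B^a_m$ act as the derivation with
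$$[B^a_m,B^b_{-n}]=m\,\delta_{m,n}\frac{1-t^m}{1-q^m}\Big((1+\tau^m)\delta_{b,a}-c^m\delta_{b,a+1}-\bar c^{\,m}\delta_{b,a-1}\Big).$$
These are the bosons of [8]. The oscillator parts of the screening currents are
$$V_a(x)=\exp\Big(\sum_{m>0}\frac{B^a_{-m}x^m}{m}\Big)\exp\Big(-\sum_{m>0}\frac{B^a_mx^{-m}}{m}\Big).$$
The zero modes will enter through the $z_a$.

### 2.3 Shuffle product

Take variables $x^a=(x^a_1,\dots,x^a_n)$ of each colour, and set
$$\mu_n=\prod_a\ \prod_{i\ne j}\frac{(x^a_i/x^a_j)_\infty}{(tx^a_i/x^a_j)_\infty}\ \prod_{i,j}\frac{(\bar ct\,x^{a-1}_i/x^a_j)_\infty}{(\bar c\,x^{a-1}_i/x^a_j)_\infty}.$$
A *weight of degree $n$* is a meromorphic function $f$ that is symmetric in each colour, is invariant under simultaneous scaling of all variables, and has $f\mu_n$ holomorphic near the unit torus. It defines a degree-preserving operator on $\mathcal F$,
$$I(f)=\frac1{n!^N}\oint_{|x^a_i|=1}f\,\mu_n\ :\prod_{a,i}V_a(x^a_i):\ \prod_{a,i}\frac{dx^a_i}{2\pi\mathrm i\,x^a_i}.$$
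For weights $f,f'$ of degrees $m,n$, set
$$f*f'=\sum_{I_1,\dots,I_N}f(x_I)f'(x_{I^c})\prod_a\ \prod_{i\in I_a,\,j\notin I_a}\rho\Big(\frac{x^a_i}{x^a_j}\Big)\prod_{i\in I_{a-1},\,j\notin I_a}\rho\Big(\frac{c\,x^a_j}{x^{a-1}_i}\Big),\tag{2.1}$$
where each $I_a$ runs over the $m$-element subsets of $\{1,\dots,m+n\}$. This product is associative.

**Lemma 1.** $I(f*f')=I(f)I(f')$.

## 3 Baxter's $Q$-operators

### 3.1 Kernel functions

For $x,y\in(\mathbb C^\times)^n$ set
$$K(x,y;\alpha_1,\dots,\alpha_n)=\prod_i\varphi_{\alpha_i}(y_i/x_i)\prod_{i<j}\rho(y_j/x_i)\rho(x_i/x_j),$$
$$h_n(x,y;\alpha)=\sum_{\sigma\in S_n}K(\sigma x,y;\alpha,\alpha t^{-1},\dots,\alpha t^{1-n}),$$
$$e_n(x,y;\alpha)=\det\big(\varphi_\alpha(y_j/x_i)\big)\prod_{i\ne j}\rho(x_i/x_j).$$
The function $h_n$ is a form of the elliptic weight function of Tarasov and Varchenko, or of the elliptic domain wall partition function [17].

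**Lemma 2.** The function $h_n$ is symmetric in $y$. For irrational $r$,
$$h_n(x,y;t^n)=\theta(t)^{-n}\prod_{i,k}\rho(y_k/x_i),\qquad \lim_{\alpha\to1}\frac{\theta(\alpha)h_n(x,y;\alpha)}{\theta(\alpha t^{-n})}=\frac{t^{n(n-1)/2}}{\theta(t^{-1})^n}.\tag{3.1}$$

### 3.2 $T$-operators

Define two families of weights and the corresponding operators:
$$\mathsf e_n(w)=\prod_ae_n(x^{a-1},cx^a;w/z_a),\qquad \mathsf h_n(w)=\prod_ah_n(x^{a-1},cx^a;w/z_a),$$
$$T_n(w)=\Theta(w)\,I(\mathsf e_n(w)),\qquad S_n(w)=\frac{I(\mathsf h_n(w))}{\Theta(wt^{-n})}.$$
The poles at $x^a_i=x^a_j$ are cancelled by $\mu_n$. In degree zero, $T_0=\Theta$ and $S_0=1/\Theta$.

Frobenius' determinant formula reads
$$\theta(\alpha)\det\big(\varphi_\alpha(y_j/x_i)\big)=\theta\Big(\alpha\prod_i\frac{y_i}{x_i}\Big)\frac{\prod_{i<j}(y_j/x_j)\,\theta(x_j/x_i)\theta(y_i/y_j)}{\prod_{i,j}\theta(y_j/x_i)}.$$
With $X^a=\prod_ix^a_i$, it gives
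$$\Theta(w)\mathsf e_n(w)\mu_n=p^{\frac{n(n-1)}2}\prod_a\theta\Big(\frac{c^nwX^a}{z_aX^{a-1}}\Big)\frac{\prod_{i\ne j}(x^a_i/x^a_j)_\infty(\tau x^a_i/x^a_j)_\infty}{\prod_{i,j}(cx^a_j/x^{a-1}_i)_\infty(\bar cx^{a-1}_i/x^a_j)_\infty}.$$
Up to normalization and zero mode conventions, this is the normal ordered integrand of the nonlocal integral of motion $\mathcal G_n$ of [7, 8]. The variable $w$ parametrizes the choice of theta function in $\mathcal G_n$.

The matrix elements of $T_n(w)$ therefore lie in $\mathcal V(p^{-n})$. Expand $T_n(w)=\sum_{m\in\mathbb Z}T_{n,m}w^m$ and set
$$\mathbf T_m(\lambda)=\sum_{n\ge0}(-\lambda)^nT_{n,m}.$$
Since $\mathbf T_{m+N}(\lambda)=(-1)^Nq^m\mathbf T_m(p\lambda)$, these reduce to $N$ series. All series in $\lambda$ in this paper are formal.

### 3.3 $Q$-operators

For $j=1,\dots,N$ and $n\ge0$ define
$$Q_{j,n}=I\bigg(\theta(t)^{-n}\prod_{i,k}\rho\Big(\frac{cx^j_k}{x^{j-1}_i}\Big)\prod_{a\ne j}h_n\Big(x^{a-1},cx^a;\frac{t^nz_j}{z_a}\Big)\bigg),\tag{3.2}$$
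$$\overline Q_{j,n}=I\bigg(\frac{t^{n(n-1)/2}}{\theta(t^{-1})^n}\prod_{a\ne j}\frac{\theta(z_j/z_a)}{\theta(t^{-n}z_j/z_a)}\,h_n\Big(x^{a-1},cx^a;\frac{z_j}{z_a}\Big)\bigg).\tag{3.3}$$
The $Q$-operators are
$$\mathbf Q_j(\lambda)=\lambda^{P_j/g}\sum_{n\ge0}Q_{j,n}\lambda^n,\qquad \overline{\mathbf Q}_j(\lambda)=\lambda^{-P_j/g}\sum_{n\ge0}\overline Q_{j,n}\lambda^n .$$
The integrals converge for all $r>1$, rational or not.

## 4 Functional relations

### 4.1 Relations at finite $q$

**Theorem 1.** All the operators $T_n(w)$, $S_n(w)$, $Q_{j,n}$, $\overline Q_{j,n}$ commute with each other. For $n\ge1$,
$$\sum_{k=0}^n(-1)^kT_k(w)S_{n-k}(wt^{-k})=0,\qquad \sum_{k=0}^n(-1)^{n-k}S_k(w)T_{n-k}(wt^{-k})=0.\tag{4.1}$$

The commutativity of the $T_n(w)$ among themselves is due to [8]. Our proof does not use it.

**Theorem 2.** The $T$-$Q$ relations of the introduction hold. Equivalently, for $n\ge0$,
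$$\sum_{k=0}^n(-1)^kT_k(z_jt^n)\,Q_{j,n-k}=0,\qquad \sum_{k=0}^n(-1)^{n-k}T_{n-k}(z_jt^{-k})\,\overline Q_{j,k}=0.\tag{4.2}$$
Moreover, for every $\vartheta\in\mathcal V(\varpi^n)$,
$$\sum_{j=1}^N\kappa_j\sum_{k=0}^n\vartheta(z_jt^k)\,Q_{j,k}\overline Q_{j,n-k}=0.\tag{4.3}$$

Solving (4.2) recursively would produce denominators $\theta(t^n)$, which can vanish when $r$ is rational. Formulae (3.2) and (3.3) show that these poles cancel.

Conversely, the $N$ operators $\mathbf Q_j$ determine the nonlocal integrals. If $\varpi^n\notin q^{\mathbb Z}$, then (F2) applied to $T_n(wt^n)/\Theta(w)$, together with (4.2), gives
$$T_n(wt^n)=\Theta(w)\sum_j\kappa_j\,\varphi_{\varpi^n}(w/z_j)\sum_{k=1}^n(-1)^{k+1}T_{n-k}(z_jt^n)\,Q_{j,k}.\tag{4.4}$$

At special twists the relations close into determinants. Suppose that $s-d\in r\mathbb Z$ for some $d\in\{N-1,N,N+1\}$. Put $\ell=d+(s-d)/r$, so that $\varpi=q^\ell t^{N-d}$. Rescale the operators by
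$$Q'_{j,n}=(z_j^nt^{n^2/2})^\ell Q_{j,n},\quad \overline Q{}'_{j,n}=(z_j^nt^{-n^2/2})^\ell\,\overline Q_{j,n},\quad T'_n(w)=(w^nt^{n^2/2})^\ell\,T_n(wt^n).$$
Let $\Delta(v_1,\dots,v_k)=\prod_{i<j}v_j\theta(v_i/v_j)$ be the elliptic Vandermonde product. It is antisymmetric. In the next theorem the sums run over nonnegative integers $\nu_a$ with total $|\nu|=n$.

**Theorem 3.**

(i) If $d=N-1$, then
$$\overline Q{}'_{j,n}=t^n\sum_{|\nu|=n}\frac{\Delta\big((z_at^{\nu_a})_{a\ne j}\big)}{\Delta\big((z_a)_{a\ne j}\big)}\prod_{a\ne j}Q'_{a,\nu_a}.$$

(ii) If $d=N$, then
$$\sum_{|\nu|=n}\frac{\Delta(z_1t^{\nu_1},\dots,z_Nt^{\nu_N})}{\Delta(z_1,\dots,z_N)}\prod_aQ'_{a,\nu_a}=\delta_{n,0}.$$

(iii) If $d=N+1$, then
$$(-1)^nT'_n(w)=\sum_{|\nu|=n}\frac{\Delta(w,z_1t^{\nu_1},\dots,z_Nt^{\nu_N})}{\Delta(z_1,\dots,z_N)}\prod_aQ'_{a,\nu_a}.$$

For a basis $\vartheta_1,\dots,\vartheta_N$ of $\mathcal V(A)$, comparing zeros by (F1) gives
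$$\det\big(\vartheta_i(v_j)\big)=\text{const}\cdot\theta(v_1\cdots v_N/A)\,\Delta(v),\qquad \text{const}\ne0.\tag{4.5}$$
Thus (ii) is the quantum Wronskian condition
$$\det\Big(\sum_n\lambda^n\vartheta_i(z_jt^n)Q'_{j,n}\Big)=\det\big(\vartheta_i(z_j)\big).$$
For $1<r<N$ all three cases occur in our range of twists, at $s=N-1$, $s=N-r$ and $s=N+1-r$.

### 4.2 Conformal limit

Let $q=e^{-\varepsilon}$ and $\varepsilon\to+0$, with $r,s,P_a$ fixed. The commutator $[B^a_m,B^b_{-m}]$ tends to $mg\,C_{ab}$, where $(C_{ab})$ is the Cartan matrix of $\widehat{sl_N}$. After imposing $\sum_aB^a_m=0$ we obtain the Fock space of [4], with $P_a=\sqrt g\,P_{\bar\epsilon_a}$.

For a word $\mathbf a=(a_1,\dots,a_{Nn})$ containing each colour $n$ times, the ordered integral of undeformed screening currents is
$$J(\mathbf a)=\int_{2\pi>u_1>\dots>u_{Nn}>0}\ \prod_{k<l}\Big(2\sin\frac{u_k-u_l}2\Big)^{gC_{a_ka_l}}:\prod_ke^{\mathrm iu_k(P_{a_k}-P_{a_k+1})}V_{a_k}(e^{\mathrm iu_k}):\,du .$$
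The $k$-th fundamental representation $W_k$ has a basis of $k$-element subsets $A\subset\mathbb Z/N$. The Chevalley generator $E_a$ replaces $a+1$ by $a$ if $a+1\in A$ and $a\notin A$, and gives zero otherwise. Let $\hat z$ multiply $A$ by $\prod_{a\in A}e^{-2\pi\mathrm iP_a}$. The conformal $T$-operators are
$$\mathcal T_k(\lambda)=\sum_{n\ge0}\lambda^n\sum_{\mathbf a}\mathrm{Tr}_{W_k}\big(\hat z\,E_{a_1}\cdots E_{a_{Nn}}\big)J(\mathbf a),\qquad \mathcal T_0=\mathcal T_N=1 .$$
Put $C=2e^{-\pi^2/3\varepsilon}$, $L=(\mathrm i\pi C)^N$ and $\mathsf q=e^{-\mathrm i\pi g}$.

**Theorem 4.** Let $1<r<N$. For every $\omega\in\mathbb C$, coefficientwise in $\lambda$ and on each graded piece of $\mathcal F$,
$$\lim_{\varepsilon\to0}\Big(\frac{-2\mathrm i}{C}\Big)^N\sum_n(-L\lambda)^nT_n(q^\omega)=\sum_{k=0}^N(-1)^ke^{\mathrm i\pi\omega(2k-N)}\,\mathcal T_k\big((-1)^{k-1}\mathsf q^{k-N/2}\lambda\big).\tag{4.6}$$
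Suppose further that $r$ is irrational and $P_a-P_b\notin\mathbb Z+g\mathbb Z$ for $a\ne b$. Then $L^nQ_{j,n}$ and $L^n\overline Q_{j,n}$ have limits independent of $s$. The resulting series $\mathcal Q_j$, $\overline{\mathcal Q}_j$ satisfy
$$\begin{aligned}&\sum_{k=0}^N(-1)^k\,\mathcal T_k\big((-1)^{k-1}\mathsf q^{N/2-k}\lambda\big)\,\mathcal Q_j(\mathsf q^{N-2k}\lambda)=0,\\ &\sum_{k=0}^N(-1)^k\,\mathcal T_k\big((-1)^{k-1}\mathsf q^{k-N/2}\lambda\big)\,\overline{\mathcal Q}_j(\mathsf q^{2k-N}\lambda)=0 .\end{aligned}\tag{4.7}$$

Equations (4.7) are the $T$-$Q$ relations of [4], with $\mathsf q$ as the quantum group parameter. Each has only one solution of the form $\lambda^{\pm P_j/g}(1+O(\lambda))$. The $q$-oscillator traces satisfy these relations by [6], so they agree with our limits once the spectral parameters are normalized alike.

In the limit the primes in Theorem 3 disappear, and $\Delta$ becomes a Vandermonde determinant. Since the limit does not depend on $s$, all three parts hold together. For example, (ii) becomes
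$$\det\big(\mathcal Q_a(\mathsf q^{N+1-2b}\lambda)\big)_{a,b=1}^N=\prod_{a<b}\big(-2\mathrm i\sin\pi(P_a-P_b)\big).$$
Parts (i) and (iii) become the determinant formulae for $\overline{\mathcal Q}_j$ and for the fundamental $T$-operators.

### 4.3 Conclusion

The $2N$ operators of [4] and their $T$-$Q$ relations are the limit of an elliptic system with two further parameters $q$ and $s$. The elliptic operators are given by (3.2) and (3.3) for every $r>1$. At a general twist, the determinant formulae are replaced by (4.3) and (4.4). We have not studied convergence of the series in $\lambda$. Nor have we treated the conformal limit for $r\ge N$, where the ordered integrals diverge.

## Appendix. Proofs

In A.3–A.6 we take $r$ irrational. Each identity in Theorems 1–3 involves finitely many integrals that are continuous in $(r,s)$, so rational $r$ follows by continuity. For (4.3), vary $\vartheta$ continuously using (F1). For Theorem 3, keep $(s-d)/r$ fixed.

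### A.1 Proof of Lemma 1

With $z=y/x$, the contraction of $V_a(x)V_b(y)$ is the product of those of the following factors that apply:
$$(1-z)\frac{(\tau z)_\infty}{(tz)_\infty}\ \ (b=a),\qquad \frac{(ctz)_\infty}{(cz)_\infty}\ \ (b=a+1),\qquad \frac{(\bar ctz)_\infty}{(\bar cz)_\infty}\ \ (b=a-1).$$
These power series converge absolutely on $|z|=1$, so we may normal order $I(f)I(f')$ under the integral. We have
$$(1-z)\frac{(\tau z)_\infty}{(tz)_\infty}=\frac{(z)_\infty(1/z)_\infty}{(tz)_\infty(t/z)_\infty}\,\rho(1/z),\qquad \frac{(ctz)_\infty}{(cz)_\infty}=\frac{(\bar ct/z)_\infty}{(\bar c/z)_\infty}\,\rho(cz).$$
Hence the scalar part of the integrand is $\mu_{m+n}$ times the term of (2.1) with all $I_a=\{1,\dots,m\}$. It is holomorphic near the torus. Symmetrizing in each colour proves the lemma. ∎

### A.2 An exchange relation

For generic $x$ and $y$, identify the orbits $S_nx$ and $S_ny$ with $S_n$. On functions on these orbits define
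$$(M^{\boldsymbol\alpha}f)(y')=\sum_{x'\in S_nx}f(x')K(x',y';\boldsymbol\alpha),$$
$$(R_i(\beta)f)(x')=\varphi_\beta(x'_i/x'_{i+1})f(x')+\varphi_t(x'_{i+1}/x'_i)f(s_ix'),$$
where $s_i$ is the simple transposition. The operator $R_i$ is the Shibukawa–Ueno operator. It satisfies [18]
$$R_i(\beta)R_{i+1}(\beta\gamma)R_i(\gamma)=R_{i+1}(\gamma)R_i(\beta\gamma)R_{i+1}(\beta).\tag{A.1}$$
It is invertible for generic $\beta$, because $\theta(\beta)R_i(\beta)\to1$ as $\beta\to1$. Also
$$R_i(t^{-1})=\varphi_{1/t}(x'_i/x'_{i+1})(1-s_i),$$
so the kernel of $R_i(t^{-1})$ is the space $U_i$ of $s_i$-invariant functions.

We claim that
$$R_i(\beta)M^{\boldsymbol\alpha}=M^{s_i\boldsymbol\alpha}R_i(\beta),\qquad \beta=\alpha_{i+1}/\alpha_i.\tag{A.2}$$
The factors of $K$ that involve an index other than $i,i+1$ have a product symmetric in $x_i,x_{i+1}$ and in $y_i,y_{i+1}$. So we may take $n=2$. Put
$$k_{12}(x,y)=\varphi_{\alpha_1}(y_1/x_1)\varphi_{\alpha_2}(y_2/x_2)\rho(y_2/x_1),$$
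and define $k_{21}$ by exchanging $\alpha_1$ and $\alpha_2$. Since $\rho=\theta(t)\varphi_t$, the claim is equivalent to
$$\varphi_\beta\Big(\frac{y_1}{y_2}\Big)k_{12}(x,y)+\varphi_t\Big(\frac{y_2}{y_1}\Big)k_{12}(x,s_1y)=\varphi_\beta\Big(\frac{x_1}{x_2}\Big)k_{21}(x,y)+\varphi_t\Big(\frac{x_2}{x_1}\Big)k_{21}(s_1x,y).$$

Every term is multiplied by $\alpha_2^{-1}$ under $y_1\to qy_1$. By (F2) it suffices to compare the poles in $y_1$.

- At $y_1=y_2$ the two poles on the left cancel.
- At $y_1=x_2$ both sides give $\theta(t)\varphi_t(y_2/x_2)\varphi_t(x_2/x_1)\varphi_{\alpha_1}(y_2/x_1)$.
- At $y_1=x_1$, after division by $\rho(y_2/x_1)$, the required equality is
$$\varphi_\beta\Big(\frac{x_1}{y_2}\Big)\varphi_{\alpha_2}\Big(\frac{y_2}{x_2}\Big)+\varphi_{\alpha_1}\Big(\frac{y_2}{x_1}\Big)\varphi_{\alpha_2}\Big(\frac{x_1}{x_2}\Big)=\varphi_\beta\Big(\frac{x_1}{x_2}\Big)\varphi_{\alpha_1}\Big(\frac{y_2}{x_2}\Big).$$
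This is the expansion (F2) of the right side in the variable $1/x_2$.

This proves (A.2). In particular, $M^{\boldsymbol\alpha}$ preserves $U_i$ whenever $\alpha_{i+1}=\alpha_i/t$.

We also need
$$\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)\,K(x,\sigma y;\alpha,\alpha t^{-1},\dots,\alpha t^{1-n})=e_n(x,y;\alpha).\tag{A.3}$$
The left side is $\det(\psi_j(y_k))\prod_{i<j}\rho(x_i/x_j)$, where
$$\psi_j(y)=\varphi_{\alpha t^{1-j}}(y/x_j)\prod_{i<j}\rho(y/x_i).$$
By (F2), $\psi_j$ is a linear combination of the $\varphi_\alpha(y/x_i)$ with $i\le j$. The coefficient for $i=j$ is $\prod_{i<j}\rho(x_j/x_i)$. This triangularity proves (A.3).

### A.3 Proof of Lemma 2

The function $h_n$ is the image of the constant function under $M^{\boldsymbol\alpha}$ with $\alpha_i=\alpha t^{1-i}$. By A.2 it is symmetric in $y$.

For $\alpha=t^n$, every term of $h_n$ depends on $y_n$ only through $\prod_i\rho(y_n/x_i)$. By symmetry, $h_n/\prod_{i,k}\rho(y_k/x_i)$ is independent of $y$. Multiply $h_n$ by $\prod_i\theta(y_i/x_i)$ and let $y\to x$. Only $\sigma=1$ survives, and it gives $\prod_{i\ne j}\rho(x_i/x_j)$. This yields the first formula of (3.1).

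At $\alpha=1$, the function $\theta(\alpha)h_n$ is independent of $y_1$, hence of $y$. Evaluate it at $y=x/t$. Since $\rho(1/t)=0$, again only $\sigma=1$ survives. Using $\rho(z/t)\rho(1/z)=t$ we get
$$h_n(x,x/t;\alpha)=\frac{t^{n(n-1)/2}\,\theta(\alpha t^{-n})}{\theta(\alpha)\,\theta(t^{-1})^n}.$$
This yields the second formula. ∎

Comparing (3.1) with (3.2) and (3.3), we obtain
$$[S_n]_{z_jt^n}=\kappa_jQ_{j,n},\qquad [S_n]_{z_j}=\kappa_j\overline Q_{j,n}.\tag{A.4}$$

### A.4 Proof of Theorem 1

For $\mathbf w=(w_1,\dots,w_n)$, let $M_a$ be the operator $M^{\boldsymbol\alpha}$ with $x=x^{a-1}$, $y=cx^a$ and $\alpha_i=w_i/z_a$. Put $\mathsf M(\mathbf w)=M_N\cdots M_1$. The operator $R_i$ depends only on ratios of the variables, and $\beta=w_{i+1}/w_i$ is the same for all colours. Hence (A.2) holds for $\mathsf M(\mathbf w)$.

For $J\subset\{1,\dots,n-1\}$ put $U_J=\bigcap_{i\in J}U_i$. Let $(n_1,\dots,n_k)$ be the sizes of the blocks of consecutive positions joined by $J$, so that $k=n-|J|$. If $w_{i+1}=w_i/t$ for all $i\in J$, then each $M_a$ preserves $U_J$.

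Take as a basis of $U_J$ the indicator functions of ordered set partitions. A matrix entry of $M_a$ is then a product of one $h_{n_b}$ for each block and of the factors $\rho$ between different blocks. These are exactly the factors in (2.1). Therefore
$$\mathrm{Tr}_{U_J}\mathsf M(\mathbf w)=\mathsf h_{n_1}(w_1)*\mathsf h_{n_2}(w_{n_1+1})*\cdots*\mathsf h_{n_k}(w_{n-n_k+1}).\tag{A.5}$$

*Inversion.* Take $w_i=wt^{1-i}$. The Coxeter complex of $S_n$ is a sphere of dimension $n-2$ (see [19]). Its augmented cochain complex gives an exact sequence
$$0\to U_{\{1,\dots,n-1\}}\to\cdots\to\bigoplus_{|J|=1}U_J\to U_\emptyset\to\mathbb C\to0 .$$
The last map is $f\mapsto\sum_\sigma\mathrm{sgn}(\sigma)f(\sigma)$, and the others are signed inclusions. The operator $\mathsf M$ acts on this sequence. By (A.3) and the antisymmetry of $e_n$ in $x$, it acts on the last term by $\mathsf e_n(w)$.

The alternating sum of traces vanishes, so
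$$(-1)^n\mathsf e_n(w)=\sum_k(-1)^k\sum_{\substack{n_1+\dots+n_k=n\\ n_b\ge1}}\mathsf h_{n_1}(w)*\mathsf h_{n_2}(wt^{-n_1})*\cdots*\mathsf h_{n_k}(wt^{n_k-n}).\tag{A.6}$$
Let $D$ be a formal variable with $Df(w)=f(w/t)D$. Then (A.6) says that $\sum(-1)^n\mathsf e_n(w)D^n$ and $\sum\mathsf h_n(w)D^n$ are mutually inverse. Applying $I$ gives (4.1).

*Commutativity.* Take $m+n$ positions and
$$\mathbf w=(w,\dots,wt^{1-m},\,w',\dots,w't^{1-n}).$$
Let $\sigma$ exchange the two blocks. Let $R_\sigma(\mathbf w)$ be the product of the $R_i$ along a reduced word of $\sigma$, with arguments as in (A.2). It is invertible for generic $w'/w$, and it intertwines $\mathsf M(\mathbf w)$ with $\mathsf M(\sigma\mathbf w)$.

For $i\ne m$ we have $\sigma s_i=s_{i'}\sigma$ for some $i'\ne n$, and both products are reduced. By (A.1),
$$R_{i'}(t^{-1})R_\sigma(\mathbf w)=R_\sigma(s_i\mathbf w)R_i(t^{-1}).$$
Thus $R_\sigma(\mathbf w)$ maps $\bigcap_{i\ne m}U_i$ into $\bigcap_{i'\ne n}U_{i'}$. The dimensions are equal, so this map is an isomorphism. By (A.5),
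$$\mathsf h_m(w)*\mathsf h_n(w')=\mathsf h_n(w')*\mathsf h_m(w).$$
Hence the $S_n(w)$ commute. By (A.6) and (A.4), so do all the operators in the theorem. ∎

### A.5 Proof of Theorem 2

Modulo $q^{\mathbb Z}$, the poles of $S_n(w)$ are simple and lie at $z_jt^k$ with $0\le k\le n$. Take the polar coefficient of the first relation (4.1) at $w=z_jt^n$, and that of the second at $w=z_j$. By (A.4) we obtain (4.2). For $n=0$, (4.2) is just $\Theta(z_j)=0$. Expanding $T_k(w)$ in $w$ shows that (4.2) gives the coefficients of $\lambda^{\pm P_j/g+n}$ in the relations of the introduction.

Fix $j$ and put $\Gamma_{k,l}=[S_{k+l}]_{z_jt^k}$. For $k\ge1$, the first relation (4.1) with $n=k+l$, taken at $w=z_jt^k$, gives
$$\sum_{m=0}^k(-1)^mT_m(z_jt^k)\,\Gamma_{k-m,l}=0 .$$
This is the recursion (4.2) for $Q_{j,k}$, and its leading coefficient $\Theta(z_jt^k)$ is nonzero. Hence
$$\Gamma_{k,l}=Q_{j,k}\Gamma_{0,l}=\kappa_jQ_{j,k}\overline Q_{j,l}.$$

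From $\varphi_{q\alpha}(x)=x^{-1}\varphi_\alpha(x)$ we get $\mathsf h_n(qw)=p^{-n}\mathsf h_n(w)$. Therefore $S_n(qw)=\varpi^{-n}(-w)^NS_n(w)$. So $\vartheta(w)S_n(w)$ is invariant under $w\to qw$, and (F2) gives (4.3). ∎

### A.6 Proof of Theorem 3

The matrix elements of $T'_n$ lie in $\mathcal V(t^{(d-N)n})$. The first relation (4.2) becomes
$$\sum_k(-1)^kT'_k(z_jt^{n-k})\,Q'_{j,n-k}=0.\tag{A.7}$$
Apply (4.3) to $w^{\ell n}\vartheta(w)$ and use $2nk=n^2+k^2-(n-k)^2$. This gives
$$\sum_j\kappa_j\sum_k\vartheta(z_jt^k)\,Q'_{j,k}\overline Q{}'_{j,n-k}=0\qquad\text{for }\vartheta\in\mathcal V(t^{(N-d)n}).\tag{A.8}$$

(i) Let $v_a=z_at^{\nu_a}$ with $|\nu|=n$, and let $\vartheta\in\mathcal V(t^n)$. Applying (F2) to $\vartheta(w)/\prod_a\theta(w/v_a)$ gives
$$\sum_j(-1)^{j-1}\vartheta(v_j)\,v_j^{-1}\Delta\big((v_a)_{a\ne j}\big)=0 .$$
Multiply by $t^n\prod_aQ'_{a,\nu_a}$ and sum over $\nu$. We have
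$$\kappa_j=(-1)^{j-1}z_j^{-1}\,\Delta\big((z_a)_{a\ne j}\big)/\Delta(z).$$
Hence the right side of (i) also solves (A.8).

Both sides of (i) equal $1$ for $n=0$. Suppose they agree below order $n\ge1$. Their differences $Y_j$ at order $n$ satisfy $\sum_j\kappa_j\vartheta(z_j)Y_j=0$ for all $\vartheta\in\mathcal V(t^n)$. Since $t^n\notin q^{\mathbb Z}$, (F1) gives $Y_j=0$.

(ii) All $T'_n$ now lie in $\mathcal V(1)$. Choose a basis $\vartheta_i$ of this space and write
$$\sum_n(-\lambda)^nT'_n(w)=\sum_i\chi_i(\lambda)\vartheta_i(w),\qquad G_{ji}=\sum_n\lambda^n\vartheta_i(z_jt^n)Q'_{j,n}.$$
Relation (A.7) says $G\chi=0$. All entries commute, so $(\det G)\chi=0$. The vector $\chi(0)$ is scalar and nonzero, so some $\chi_i$ is invertible and $\det G=0$. By (4.5), the coefficient of $\lambda^n$ in $\det G$ is a nonzero constant times $\theta(t^n)$ times the left side of (ii). For $n\ge1$ we have $\theta(t^n)\ne0$, which proves (ii).

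(iii) Call the right side $F_n(w)$. Then $F_0=\Theta$, and both $F_n$ and $T'_n$ lie in $\mathcal V(t^n)$. We have
$$\sum_kF_k(z_jt^{n-k})\,Q'_{j,n-k}=0,$$
because the summand changes sign when the indices $n-k$ and $\nu_j$ are exchanged. Compare with (A.7). By induction on $n$, the difference $F_n-(-1)^nT'_n$ vanishes at $z_1,\dots,z_N$. By (F1) it is zero. ∎

### A.7 Proof of Theorem 4

*Asymptotics.* Jacobi's imaginary transformation gives, uniformly for $|\mathrm{Im}\,\xi|\le\pi/\varepsilon+O(1)$,
$$\theta(q^\xi)=C\,q^{-\xi(\xi-1)/2}\sin(\pi\xi)\,(1+o(1)).$$
Take $\xi=s/(Nr)-\mathrm iu/\varepsilon$ with $|u|\le\pi$, and extend by periodicity. For $\gamma\notin\mathbb Z$, the function $C\varphi_{q^\gamma}(ce^{\mathrm iu})$ is then uniformly bounded, and
$$C\varphi_{q^\gamma}(ce^{\mathrm iu})\to\frac{e^{\mathrm i\gamma(\pi\,\mathrm{sgn}\,u-u)}}{\sin\pi\gamma}\qquad(0<|u|<2\pi).\tag{A.9}$$

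For fixed $a,b>0$ and $|x|=1$, $x\ne1$, the $q$-binomial theorem gives $(q^ax)_\infty/(q^bx)_\infty\to(1-x)^{b-a}$. We also have the uniform bound
$$\big|(q^ax)_\infty/(q^bx)_\infty\big|\le\text{const}\cdot(|1-x|+\varepsilon)^{b-a}.\tag{A.10}$$
To see this, put $f(y)=\log|1-e^{-y}x|$. The logarithm of the left side is
$$-\int_a^b\sum_{k\ge0}\varepsilon f'\big(\varepsilon(k+\xi)\big)\,d\xi .$$
Since $|f''(y)|\le e^{-y}/(1-e^{-y})^2$, this Riemann sum differs from $-f(\varepsilon\xi)$ by at most $1/\xi$. Finally $f(\varepsilon\xi)=\log(|1-x|+\varepsilon)+O(1)$.

*Domination.* Put $\gamma_a=\omega-P_a$, and assume first that no $\gamma_a$ is an integer. We have
$$\mathsf e_n(q^\omega)\mu_n=\prod_a\det\big(\varphi_{q^{\gamma_a}}(cx^a_j/x^{a-1}_i)\big)\prod_{i\ne j}\frac{(\tau x^a_i/x^a_j)_\infty}{(qx^a_i/x^a_j)_\infty}\prod_{i,j}\frac{(\bar ctx^{a-1}_i/x^a_j)_\infty}{(\bar cx^{a-1}_i/x^a_j)_\infty}.$$
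The function $\delta(x,y)=|x-y|+\varepsilon$ satisfies the triangle inequality. If $(x_1,y_1)$ is a closest pair among the $(x_i,y_j)$, then $\delta(x_1,x_j)\le2\delta(x_j,y_1)$ and $\delta(y_1,y_j)\le2\delta(x_1,y_j)$. Removing closest pairs one at a time gives
$$\frac{\prod_{i<j}\delta(x_i,x_j)\delta(y_i,y_j)}{\prod_{i,j}\delta(x_i,y_j)}\le2^{n(n-1)}\max_{\sigma\in S_n}\prod_i|x_i-y_{\sigma(i)}|^{-1}.$$
Together with (A.10), this bounds $C^{Nn}|\mathsf e_n\mu_n|$ by a constant times
$$\sum_{\sigma_1,\dots,\sigma_N}\ \prod_{a,i}\big|x^{a-1}_i-x^a_{\sigma_a(i)}\big|^{-g}.$$
Each term is a product of closed chains of length at least $N$. The condition $r<N$ says precisely that $|1-x|^{-g}\in L^{N/(N-1)}$ on the circle. By Young's inequality, a convolution of $N$ or more copies of this function is bounded. So the majorant is integrable. The matrix elements of the normal ordered product converge uniformly, and we may pass to the limit under the integral.

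*The limit.* Write $x^a_i=e^{\mathrm iu^a_i}$ with $2\pi>u^a_1>\dots>u^a_n>0$. This ordering absorbs the factor $n!^{-N}$. By (A.9) we must evaluate
$$\det\big(e^{\mathrm i\pi\gamma_a\,\mathrm{sgn}(u^a_j-u^{a-1}_i)}\big).$$
Unless the points of colours $a-1$ and $a$ alternate, it has two equal rows or two equal columns. If they alternate, subtracting consecutive rows gives the value
$$(\pm2\mathrm i\sin\pi\gamma_a)^{n-1}e^{\pm\mathrm i\pi\gamma_a}.$$
The upper sign applies when the largest of these points has colour $a$. Let $A$ be the set of such $a$, and put $k=|A|$.

Site $a$ is filled by $E_a$ and emptied by $E_{a-1}$. So these alternation conditions hold exactly when the word $\mathbf a$, read in decreasing order of $u$, satisfies $E_{a_1}\cdots E_{a_{Nn}}A=A$.

The remaining exponentials in (A.9) give $\prod_{a,i}e^{\mathrm iu^a_i(P_a-P_{a+1})}$. The factors of equal colour tend to $|x^a_i-x^a_j|^{2g}$ for each unordered pair. For adjacent colours, with $v=u^{a-1}_i-u^a_j$, we have
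$$(1-e^{\mathrm iv})^{-g}=|2\sin(v/2)|^{-g}\,e^{-\mathrm ig(v-\pi\,\mathrm{sgn}\,v)/2}.$$
The $v$'s sum to zero, and by alternation their signs sum to $n(N-2k)$.

Let $\mathcal T_{k,n}$ be the coefficient of $\lambda^n$ in $\mathcal T_k$. Using $\Theta(q^\omega)/C^N\to\prod_a\sin\pi\gamma_a$ and collecting the factors, we obtain
$$(2\mathrm i)^NC^{N(n-1)}T_n(q^\omega)\to\sum_k(-1)^{N-k}e^{\mathrm i\pi\omega(2k-N)}\Big[(\mathrm i/\pi)^N(-1)^{N-k}\mathsf q^{k-N/2}\Big]^n\mathcal T_{k,n}.$$
For $n=0$ this is just the expansion of $\prod_a\sin\pi\gamma_a$. The formula is equivalent to (4.6). The bounds are locally uniform in $\omega$, and $T_n(q^\omega)$ is entire, so Cauchy's formula covers the excluded values of $\omega$.

Finally, apply (4.6) to (4.2), with $\omega=P_j+gn$ and $\omega=P_j-gk$ respectively. The rescaled leading coefficients of the two recursions tend to constant multiples of $\prod_a\sin\pi(P_j-P_a\pm gn)$, which are nonzero for $n\ge1$. By induction, $L^nQ_{j,n}$ and $L^n\overline Q_{j,n}$ converge, and their limits do not depend on $s$. The limiting recursions are the coefficients of (4.7). ∎
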